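# Exactly Solvable Fuchsian Sturm–Liouville Problems beyond the Hypergeometric Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a one-parameter family of exactly solvable Sturm–Liouville problems whose weights are Jacobi elliptic functions regarded as functions of the modulus. The eigenvalues are $n^2/4$. The eigenfunctions are generated by an explicit shift operator and form a complete orthogonal system with known norms. For a rational parameter they are algebraic, and they solve Fuchsian equations on modular curves with arbitrarily many logarithmic singularities. We prove that, apart from five rational values of the parameter, no algebraic change of variable or Darboux transformation reduces these equations to the hypergeometric one. One member has Laurent polynomials as eigenfunctions. A hyperbolic version gives a smooth potential on the half line with an elementary spectral measure.

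## 1 Introduction

The exceptional Laguerre and Jacobi polynomials [2, 3] are complete orthogonal systems of eigenfunctions which escape Bochner's theorem. Ho, Odake and Sasaki [1] stressed one of their features: the $X_\ell$ Jacobi polynomials are global solutions of Fuchsian equations with $\ell+3$ singular points instead of three. The $\ell$ extra points are apparent, however, and a Darboux transformation removes them. García-Ferrero, Gómez-Ullate and Milson [4] later proved that every exceptional system is a Darboux transform of a classical one, and they classified the Jacobi case [5].

The other familiar exactly solvable systems, namely the classical shape invariant potentials and Natanzon's class [6, 7], also come from the hypergeometric equation and its confluent limits. Quasi-exactly solvable systems lie outside this class, but only finitely many of their eigenfunctions are explicit. A basic question therefore remains. Can a Fuchsian equation have a complete orthogonal system of explicit eigenfunctions without being a hypergeometric equation in disguise?

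In this paper we show that it can. The simplest example is
$$
-\frac{d}{du}\left(\frac{1-\sinh u}{1+\cosh u}\,\frac{dy}{du}\right)=\lambda\,\frac{\cosh u-1}{1+\sinh u}\,y,\qquad -1<\sinh u<1. \tag{1.1}
$$
Its eigenvalues are $\lambda=4n^2$, and all its eigenfunctions are Laurent polynomials in $e^u$. It has six non-apparent singular points and is not reducible to the hypergeometric equation. It belongs to a continuous family whose algebraic members have unboundedly many non-apparent singularities. We know of no earlier Sturm–Liouville problem with a complete system of algebraic eigenfunctions outside the hypergeometric class.

Several ingredients are known. The nonlinear identity behind the construction is Picard's solution of the sixth Painlevé equation, derived as by Fuchs [8, 9]. Its algebraic cases were studied by Hitchin [10] and Mazzocco [11]. Our shift relation is a difference Lax pair of the kind considered by Arinkin and Borodin [12]. Painlevé VI potentials and their ladder operators occur in superintegrable systems [13, 14, 15], where rational solutions lead back to exceptional Jacobi polynomials [14]. Fuchsian equations with a free parameter on modular curves appear in work of Ghazouani and Pirio [16]. What we add is the self-adjoint problem, its complete solution, and the proof that it is not hypergeometric.

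The paper is arranged as follows. Section 2 gives the weights, the eigenfunctions and their norms. Section 3 describes the Fuchsian equations. The shift relations are derived in Section 4, and the spectrum and completeness in Section 5. Section 6 excludes a hypergeometric reduction. Sections 7 and 8 treat (1.1) and the hyperbolic potential, and Section 9 contains a summary and comments. Two computations are placed in Appendices A and B, and Appendix C collects the formulas for elliptic functions.

Throughout, $0<\alpha<1$ and $\chi=\pi\alpha/2$. An asterisk denotes the replacement $\alpha\to1-\alpha$, and a prime on a function denotes $d/dx$. The symbols $k,k',K,K'$ have their usual meaning for elliptic functions.

## 2 Modular weights and their eigenfunctions

Define a positive weight on $(0,\pi)\cup(\pi,2\pi)$ by
$$
w(x)=\begin{cases}\tan\frac x2\;\mathrm{cn}^2(\alpha K,k),\quad k=\sin\frac x2, & 0<x<\pi,\\[2pt] 1/w^*(2\pi-x), & \pi<x<2\pi.\end{cases} \tag{2.1}
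$$
Near $x=0$ the function $w/x$ is analytic and even, with value $\frac12\cos^2\chi$ at $0$. As $x\to\pi$ from either side, (C.2) gives
$$
w\sim\bigl(|x-\pi|/8\bigr)^{2\alpha-1},\qquad (x-\pi)\,w'/w\to2\alpha-1. \tag{2.2}
$$
So $w$ and $1/w$ are both integrable at $\pi$. We consider the problem
$$
-(wy')'=E\,wy\quad\text{on }(0,2\pi),\qquad y\text{ bounded at }0,\qquad y(2\pi)=0, \tag{2.3}
$$
where $y$ and $wy'$ are locally absolutely continuous. The function $\sqrt w\,y$ satisfies the Schrödinger equation with potential $(\sqrt w)''/\sqrt w$.

For $E=\nu^2\ne0$ the equation is equivalent to the system
$$
Y'=\nu MY,\qquad Y=\begin{pmatrix}y\\ v\end{pmatrix},\qquad M=\begin{pmatrix}0&-1/w\\ w&0\end{pmatrix}. \tag{2.4}
$$
Put
$$
T=\begin{pmatrix}\cos\frac x2\sqrt{w/w^*}&-\sin\frac x2\big/\sqrt{ww^*}\\[2pt] \sin\frac x2\sqrt{ww^*}&\cos\frac x2\sqrt{w^*/w}\end{pmatrix},\qquad
P=\begin{pmatrix}p&-p\\ p-1&1-p\end{pmatrix},\qquad p=\frac12+\frac{\sin x}{2}\,(\log w^*)'. \tag{2.5}
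$$
Define vectors $Y_n$, for all $\alpha$ at once, by
$$
Y_0=\begin{pmatrix}1\\0\end{pmatrix},\qquad Y^*_{n+1}=\frac{\tan\chi}{n+1}\,T\,(n+P)\,Y_n. \tag{2.6}
$$
Let $y_n$ be the first component of $Y_n$.

**Theorem 1.** *The eigenvalues of (2.3) are $E_n=n^2/4$, $n=1,2,\dots$. They are simple, with eigenfunctions $y_n$, and $y_n(0)=1$. These functions are complete in $L^2((0,2\pi),w\,dx)$, and*
$$
\int_0^{2\pi}y_ny_j\,w\,dx=h_n\delta_{nj},\qquad h_n=\frac1n\times\begin{cases}1,& n\text{ even},\\ \cot^2\chi,& n\text{ odd}.\end{cases} \tag{2.7}
$$

The proof is given in Sections 4 and 5. For $\alpha=\frac12$ one has $w=\tan\frac x4$ and $y_n=\cos^2\frac x4\,P^{(0,1)}_{n-1}(\cos\frac x2)$. Thus the family is an isospectral deformation of a Jacobi system in which infinitely many norms change.

## 3 Fuchsian differential equations on modular curves

In the variable $\eta=\cos x$ the equation reads
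$$
(1-\eta^2)\,\partial_\eta^2y+\bigl((1-\eta^2)\,\partial_\eta\log w-\eta\bigr)\partial_\eta y+Ey=0. \tag{3.1}
$$
We call a singular point *logarithmic* if a local solution contains a logarithm there.

**Theorem 2.** *Let $\alpha=\ell/m$ in lowest terms, and let $\mathcal C$ be the compact Riemann surface of $\mathrm{cn}^2(\alpha K,k)$ as a function of $\eta$.*

1. *On each half of $(0,2\pi)$, every $y_n$ is an algebraic function of $\eta$.*
2. *Equation (3.1) on $0<x<\pi$ extends to a Fuchsian equation on $\mathcal C$, singular only over $\eta=\pm1,\infty$. For $E\neq0$ it has at least $\varphi(m)/2$ logarithmic points, where $\varphi$ is Euler's function.*
3. *If $m$ is even, the two halves form one analytic arc in $\mathcal C$, and the solutions of (2.4) continue analytically through $x=\pi$.*

*Proof.* Continuation in $k^2=(1-\eta)/2$ acts on $(K,iK')$ through $\Gamma(2)$, up to sign. The branches of $\mathrm{cn}^2(\alpha K)$ are therefore the division values
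$$
\mathrm{cn}^2(aK+biK'),\qquad (a,b)\in\text{the $\Gamma(2)$-orbit of $(\alpha,0)$ in }(\mathbb Q/2\mathbb Z)^2/\pm.
$$
These are algebraic functions, so part 1 follows from (2.5) and (2.6).

Since $(a,b)\notin\mathbb Z^2$, no branch has a zero or a pole for $\eta\ne\pm1,\infty$. As $w^2$ is meromorphic on $\mathcal C$, equation (3.1) is Fuchsian, with singularities as stated.

Near $\eta=1$, on the branch $(a,b)$ with $|b|\le1$, formula (C.4) gives $w\sim\mathrm{const}\cdot x^{1-2|b|}$. If $b\notin\mathbb Z$, then $w$ and $1/w$ are integrable Puiseux series. Iteration of (2.4) then gives two Puiseux solutions, so the local monodromy has finite order. If $b\in\mathbb Z$, one of $w$ and $1/w$ has a simple pole in $x$, and a logarithm occurs for $\nu\neq0$. Hence
$$
\text{the point over $\eta=1$ on the branch $(a,b)$ is logarithmic}\iff b\in\mathbb Z. \tag{3.2}
$$
For each unit $j$ modulo $2m$, the matrix $\mathrm{diag}(j,j^{-1})$ lifts to $\Gamma(2)$. So the orbit contains all the points $(j\alpha,0)$, and at least $\varphi(m)/2$ of them are distinct. This proves part 2.

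For part 3 put $z=(\pi-x)^{2/m}$. By (C.2), the forms $w\,dx$ and $dx/w$ are holomorphic multiples of $z^{\ell-1}dz$ and $z^{m-\ell-1}dz$. So (2.4) is holomorphic at $z=0$.

Passing from $z$ to $-z$ winds $k'^2$ around the origin $m/2$ times. By (C.3), this replaces $\alpha K$ by $\alpha K\mp\ell iK'$. Since $\ell$ is odd, (C.1) shows that $\mathrm{cn}^2(\alpha K)$ becomes $-k'/(kw^*)$. Both $\tan\frac x2$ and $dx$ acquire the factor $(-1)^{m/2}$. Thus $w\,dx$ and $dx/w$ become $-dx/w^*$ and $-w^*dx$. By (2.1), these are the same two forms at the point $2\pi-x$. ∎

## 4 Forward and backward shift relations

Note that $\det T=1$ and that $P$ is a projector of rank one. Define
$$
\mathcal F(\nu)=T\bigl(\nu+\tfrac12P\bigr),\qquad \mathcal B(\nu)=\bigl(\nu+\tfrac12(1-P)\bigr)T^{-1}.
$$
Then $\mathcal B\mathcal F=\nu(\nu+\frac12)$ and $\det\mathcal F=\nu(\nu+\frac12)$. On both halves of the interval we have the identity
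$$
\mathcal F'=\bigl(\nu+\tfrac12\bigr)M^*\mathcal F-\nu\,\mathcal FM, \tag{4.1}
$$
which is proved in Appendix A. So $\mathcal F$ carries solutions of (2.4) for $(\alpha,\nu)$ to solutions for $(1-\alpha,\nu+\frac12)$, and $\mathcal B$ carries them back.

Put $d=1/(\sin\chi\cos\chi)$. From (2.1) and (2.2) we obtain the limits
$$
\begin{aligned}
x\to0:&\quad T\to\begin{pmatrix}\cot\chi&-d\\0&\tan\chi\end{pmatrix},& p&\to1,\\
x\to\pi\pm0:&\quad T\to\begin{pmatrix}0&-1\\1&0\end{pmatrix},& p&\to\alpha,\\
x\to2\pi:&\quad T\to\begin{pmatrix}-\cot\chi&0\\ d&-\tan\chi\end{pmatrix},& p&\to0.
\end{aligned}\tag{4.2}
$$
In particular $\mathcal F$ is continuous at $\pi$, so it acts on solutions defined on all of $(0,2\pi)$.

Let $Y(x;\nu)$ be the solution of (2.4) tending to $(1,0)^t$ at $x=0$. It is obtained by iterating
$$
y=1-\nu\int_0^x \frac vw,\qquad v=\nu\int_0^xwy,
$$
and it is entire in $\nu$. For $\nu\ne0$, every solution not proportional to $Y$ has $v(0)\ne0$ and a logarithmically unbounded $y$.

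Exchanging the components of $Y^*(2\pi-x;\nu)$ gives the solution $Z(x;\nu)$ which tends to $(0,1)^t$ at $2\pi$. Comparing boundary values by means of (4.2), we obtain
$$
\mathcal F(\nu)Y(\nu)=\bigl(\nu+\tfrac12\bigr)\cot\chi\;Y^*\bigl(\nu+\tfrac12\bigr),\qquad
\mathcal F(\nu)Z(\nu)=-\bigl(\nu+\tfrac12\bigr)\tan\chi\;Z^*\bigl(\nu+\tfrac12\bigr). \tag{4.3}
$$
Since $Y(x;0)=(1,0)^t$, the first relation shows that $Y_n=Y(x;n/2)$.

## 5 Spectrum, completeness and normalisation

Let $D(\nu)=\det(Y,Z)$. It is independent of $x$ and entire in $\nu$, and $D(0)=1$. Clearly $E=0$ is not an eigenvalue. A number $E=\nu^2\neq0$ is an eigenvalue exactly when $D(\nu)=0$, and it is then simple. We claim that
$$
D(\nu)=\frac{\sin2\pi\nu}{2\pi\nu}. \tag{5.1}
$$

Taking determinants in (4.3) gives
$$
\bigl(\nu+\tfrac12\bigr)D^*\bigl(\nu+\tfrac12\bigr)=-\nu D(\nu).
$$
The same relation holds with $\alpha$ and $1-\alpha$ exchanged. So $\nu D(\nu)$ has period $1$ and vanishes at $0$ and $\frac12$.

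To bound its growth, put $\delta=1/|\nu|$ for large $|\nu|$, and divide the interval into three kinds of pieces.

- On $(0,\delta]$ we have $\int_0^xw^{-1}\int_0^sw=O(x^2)$, so $Y=O(1)$. In the same way $Z=O(1)$ on $[2\pi-\delta,2\pi)$.
- On $|x-\pi|\le\delta$, replace $v$ by $\delta^{1-2\alpha}v$. By (2.2), both coefficients of the system then have integrals $O(1)$.
- On the rest, the vector $\Psi=(w^{1/2}y,\,w^{-1/2}v)^t$ satisfies $|\Psi'|\le(|\nu|+|w'/2w|)\,|\Psi|$. Here $\int|w'/w|=O(\log|\nu|)$.

The changes of scale between the pieces are bounded by powers of $|\nu|$. Hence $|D(\nu)|\le C|\nu|^Ce^{2\pi|\nu|}$. A periodic entire function with this growth is a combination of $1$ and $e^{\pm2\pi i\nu}$. The two zeros and the value $D(0)=1$ now give (5.1).

For completeness, consider the Green function at $E=0$,
$$
G(x,\tilde x)=\int_{\max(x,\tilde x)}^{2\pi}\frac{ds}{w(s)}.
$$
We have $G(x,\tilde x)^2\le G(x,x)\,G(\tilde x,\tilde x)$ and $\int_0^{2\pi}G(x,x)\,w\,dx<\infty$. So $G$ defines a symmetric Hilbert–Schmidt operator on $L^2(w\,dx)$. Differentiation shows that this operator is injective, so its eigenfunctions are complete. They satisfy
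$$
y(x)=E\int_x^{2\pi}\frac{ds}{w(s)}\int_0^swy.
$$
By the Cauchy–Schwarz inequality they are bounded at $0$ and vanish at $2\pi$. Hence they solve (2.3) and are multiples of the $y_n$.

It remains to compute the norms. At $\nu=n/2$, $n\geq1$, write $Y=\gamma_nZ$. Relations (4.3) give $\gamma^*_{n+1}=-\gamma_n\tan^2\chi$. This also holds for $n=0$ with $\gamma_0=-1$, because $P$ annihilates $(1,1)^t$. Hence $\gamma_n=-1$ for even $n$, and $\gamma_n=\cot^2\chi$ for odd $n$.

From (2.4),
$$
\bigl(\det(Y,\partial_\nu Y)\bigr)'=wy^2+v^2/w,\qquad (yv)'=\nu\,(wy^2-v^2/w),
$$
and the same identities hold for $Z$. Integrating them gives
$$
2h_n=-\gamma_n\,\partial_\nu D(n/2)=\frac{2(-1)^{n+1}\gamma_n}{n}.
$$
This is (2.7), and Theorem 1 is proved. ∎

## 6 Non-reducibility to the hypergeometric equation

We say that (3.1) is *of hypergeometric type* if, for generic $E$, its solutions are obtained by an invertible map
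$$
y=g\cdot\bigl(A\,F(\zeta)+B\,\partial_\zeta F(\zeta)\bigr) \tag{6.1}
$$
with the following properties:

- $F$ runs through the solutions of a hypergeometric equation, possibly confluent, whose parameters are algebraic in $E$;
- $\zeta$ is a non-constant algebraic function of $\eta$;
- $A$, $B$ and $\partial_\eta\log g$ are algebraic in $\eta$ and $E$.

This covers gauge transformations, algebraic changes of variable, contiguous relations, and Darboux–Crum transformations of any order with algebraic coefficients. In particular, it is the way in which the exceptional polynomials are related to the classical ones.

**Theorem 3.** *If $\alpha$ is rational and $6\alpha\notin\mathbb Z$, then (3.1) is not of hypergeometric type.*

*Proof.* Suppose that (6.1) holds. Up to a scalar factor, such a map preserves irregular singularities. It preserves exponent differences up to rational constants, and the projective local monodromy up to taking powers. Since $\zeta$ takes every value and (3.1) is Fuchsian, $F$ satisfies a Gauss equation.

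*Step 1: the form of $\zeta$.* Over $\eta=\pm1$ the exponent differences of (3.1) do not depend on $\nu$. Over $\eta=\infty$ they are multiples of $\sqrt{4\nu^2+\mathrm{const}}$. So the exponent differences of the Gauss equation at $\zeta=0,1,\infty$ are $c_j\nu+O(1)$ as $\nu\to\infty$, and the $c_j$ are not all zero.

The point $x=0$ is logarithmic, so its image is a logarithmic point of the Gauss equation. We may take it to be $\zeta=1$. Then $c_1=0$, and every point over $\zeta=1$ is logarithmic for (3.1). The normal form of the Gauss equation is
$$
\partial_\zeta^2F=\bigl(\nu^2Q+O(\nu)\bigr)F,\qquad Q=\frac{c_0^2-c_\infty^2\zeta}{4\zeta^2(1-\zeta)}.
$$

The Riccati equations of the two problems each have exactly two solutions that are Puiseux series in $1/\nu$:
$$
y'/y=\pm i\nu+O(1),\qquad F'/F=\pm\nu\sqrt Q\,\zeta'+O(1).
$$
The map (6.1) matches these pairs through
$$
y'/y=g'/g+F'/F+\bigl(\log(A+B\,\partial_\zeta F/F)\bigr)'.
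$$
The last term is the logarithmic derivative of a Puiseux series in $1/\nu$, so it is $O(1)$. Subtracting the two relations gives
$$
Q(\zeta)\,d\zeta^2=-dx^2. \tag{6.2}
$$

*Step 2: continuation around $x=\pi$.* Let $\zeta_0$ be the limit of $\zeta$ as $x\to\pi-0$. The differential $Q\,d\zeta^2$ has no multiple zero, and its double poles correspond to infinite $x$. So its order $j$ at $\zeta_0$ is $-1$, $0$ or $1$. By (6.2), a local coordinate at $\zeta_0$ is a holomorphic function of $(\pi-x)^{2/(j+2)}$.

Rotate $\pi-x$ through the angle $(j+2)\pi$, and then move along the real axis until $|\pi-x|=\pi$. The rotation leaves $\zeta$ unchanged. Hence $\zeta$ retraces its path and ends at $\zeta=1$, so the endpoint is logarithmic.

On the other hand, $k'^2$ has wound $j+2$ times around the origin. By (C.3), we have arrived over $\eta=1$ on the branch with $b=\mp2(j+2)\alpha$. By (3.2), $2(j+2)\alpha$ is an integer. Since $6\alpha\notin\mathbb Z$, this forces $j=0$ and $\alpha\in\{\frac14,\frac34\}$.

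*Step 3: the remaining case.* The differential $Q\,d\zeta^2$ has poles at $0$ and $\infty$, so $\zeta_0\ne0,\infty$. Also $\zeta_0\ne1$, since $x=\pi$ is not logarithmic. Thus $\zeta_0$ is an ordinary point of the Gauss equation, and every $F$ returns to itself along the path of Step 2.

At a logarithmic point the solution free of logarithms is unique up to a factor, and (6.1) preserves this solution. So $Y$ continues to the solution free of logarithms at the endpoint.

For $m=4$ the rotation through $2\pi$ is the passage $z\to-z$ of Theorem 2. The endpoint is therefore $x=2\pi$ of the original problem, where the solution free of logarithms is $Z$. Hence $D(\nu)=0$ for generic $\nu$, which contradicts (5.1). ∎

Theorems 1–3 together answer the question of the Introduction. For every even $m\ne2,6$ we obtain a Fuchsian equation that is not of hypergeometric type and has a complete orthogonal system of algebraic eigenfunctions. The number of its logarithmic points tends to infinity with $m$.

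## 7 Laurent polynomial eigenfunctions

Put $S=\sinh u$ and $C=\cosh u$, and set $\cos\frac x2=S|S|$. Then $S$ decreases from $1$ to $-1$ as $x$ runs from $0$ to $2\pi$. With the upper sign for $\alpha=\frac14$ and the lower sign for $\alpha=\frac34$,
$$
w=\Bigl|\coth\frac u2\Bigr|^{\pm1}\sqrt{\frac{1-S}{1+S}}. \tag{7.1}
$$
Indeed, for $u>0$ this pair satisfies (A.1), with $\sin\Theta^*/\sin\Theta=e^{-2u}$ when $\alpha=\frac14$. By (B.1) and $\mathrm{cn}^2(K/2)=k'/(1+k')$, the true weights satisfy the same two relations. These relations determine $\Theta$ through (B.2). Reflection gives the case $u<0$.

Since $|dx/du|=4|S|/\sqrt{1-S^2}$, problem (2.3) with $\alpha=\frac34$ is (1.1) with $\lambda=16E$. Formulas (2.5) become
$$
T=\begin{pmatrix}S(C\pm1)&-C(1+S)\\ C(1-S)&S(C\mp1)\end{pmatrix},\qquad p=\frac12+\frac C4\bigl(SC\mp(1-S^2)\bigr).
$$
All entries are polynomials in $S$ and $C$. So every eigenfunction is a Laurent polynomial in $e^u$. The first two eigenfunctions of (1.1) are
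$$
y_1=\frac{\sqrt2-1}{4}(1+S)(1+S+2C),\qquad
y_2=\frac{1+S}{16}\bigl(11S^3-7S^2+9S-5-4C(1-S)^2\bigr).
$$

In the variable $e^u$, equation (1.1) has four logarithmic points, where $S=\pm1$. It has exponents $\pm\sqrt\lambda$ at $0$ and $\infty$. It also has one apparent singularity at $e^u=-1$, with exponents $\{0,3\}$ like the extra singularities in [1]. The interior point $u=0$ is an ordinary point, at which the weight has a double zero.

## 8 Hyperbolic potential

On the line $x=ir$, $r>0$, the imaginary modulus transformation gives $w(ir)=i\omega(r)$, where
$$
\omega(r)=k\,\mathrm{cd}^2(\alpha K,k),\qquad k=\tanh\frac r2.
$$
The potential $\partial_r^2\sqrt\omega/\sqrt\omega$ is real analytic on $(0,\infty)$, and by (C.5) it decays exponentially. Its Schrödinger equation is the continuation of (3.1), so Theorem 3 applies to it.

**Theorem 4.** *Consider $-\omega^{-1}\partial_r\,\omega\,\partial_r$ on $L^2((0,\infty),\omega\,dr)$, with the condition of boundedness at $r=0$. Its spectrum is $[0,\infty)$ and is purely absolutely continuous. For eigenfunctions normalised by $y(0)=1$, the spectral measure is*
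$$
\bigl(\coth\pi\sqrt E+\tan^2\chi\,\tanh\pi\sqrt E\bigr)\,dE.
$$

*Proof.* System (2.4) becomes $\partial_ry=-\nu v/\omega$, $\partial_rv=-\nu\omega y$, and the energy is now $E=-\nu^2$. For $\operatorname{Re}\nu>0$ take the solution that decays like $e^{-\nu r}$, normalised by $v(0)=1$. As $r\to0$,
$$
y=\frac{\nu}{\cos^2\chi}\bigl(\Lambda(\nu)-2\log r\bigr)+o(1).
$$
Here $\Lambda/\cos^2\chi$ is the Weyl function of the operator. It is a Herglotz function of $E$, and its representing measure is the spectral measure [18].

The entries of $\mathcal F$ grow at most exponentially in $r$, at a rate independent of $\nu$. So for large $\operatorname{Re}\nu$ the matrix $\mathcal F$ maps the decaying solution to a decaying solution. The first line of (4.2) holds with error $O(r^2)$, and it gives
$$
\Lambda^*\bigl(\nu+\tfrac12\bigr)=\Lambda(\nu)-\frac{\cos^2\chi}{\nu}-\frac{\sin^2\chi}{\nu+\frac12}.
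$$
Apply this relation twice. With $\psi=\Gamma'/\Gamma$, it follows that
$$
\Lambda(\nu)+\cos^2\chi\,\bigl(\psi(\nu)+\psi(\nu+1)\bigr)+2\sin^2\chi\;\psi\bigl(\nu+\tfrac12\bigr)
$$
has period $1$.

A Herglotz function is $O\bigl((1+|E|^2)/|\operatorname{Im}E|\bigr)$. So this periodic function grows at most polynomially in a vertical strip, and it is therefore a constant, which is real. Taking imaginary parts at $\nu=-i\sqrt E$ gives the stated density. The explicit formula for $\Lambda$ shows that there is no singular part. ∎

## 9 Summary and comments

We have constructed Sturm–Liouville problems with an explicit spectrum, explicit norms and a complete system of explicit eigenfunctions. Their Fuchsian equations can have arbitrarily many logarithmic singularities, and they cannot be reduced to the hypergeometric equation. Their solvability comes from a shift of the spectral parameter, which is governed by Picard's solution of Painlevé VI.

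The results have the following limits.

- Theorem 3 concerns rational $\alpha$ and changes of variable independent of $E$. We make no claim for $\alpha=\frac16,\frac13,\frac23,\frac56$.
- In Schrödinger form, problem (2.3) has an inverse square singularity at $x=\pi$ unless $\alpha=\frac12$. The potential of Section 8 is smooth but has no bound states.
- The eigenfunctions of (1.1) are Laurent polynomials, so there is no conflict with [4]. We do not know whether ordinary polynomials, with infinitely many missing degrees, can form a complete system outside the hypergeometric class.

It would be interesting to find which other algebraic solutions of Painlevé VI give self-adjoint problems of this kind.

## Appendix A. Proof of the shift relation

Define $\Theta\in(0,\pi)$ by $w=\cot(\Theta/2)$, and put
$$
W=\frac{w'}{2w},\qquad t=\Bigl(\log\frac{\sin\Theta}{\sin\Theta^*}\Bigr)',\qquad \varrho=\sqrt{\sin\Theta\sin\Theta^*}.
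$$
Then $2W\sin\Theta=-\Theta'$. In Appendix B we prove the two identities
$$
\Theta+\Theta^*+x=2\pi, \tag{A.1}
$$
$$
(t\varrho)'=\tfrac12(\Theta'-\Theta^{*\prime})\,\varrho. \tag{A.2}
$$

Let $\sigma=\mathrm{diag}(1,-1)$, $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $R(\theta)=e^{\theta J}$ and $N=\mathrm{diag}(w^{1/2},w^{-1/2})$. The vector $\Psi=NY$ satisfies $\Psi'=(W\sigma+\nu J)\Psi$. Moreover
$$
N^*\mathcal FN^{-1}=R(x/2)\bigl(\nu+\tfrac12\Pi\bigr),\qquad \Pi=NPN^{-1}.
$$
Put $\tilde\sigma=\sigma R(x)$. Comparing powers of $\nu$, we see that (4.1) is equivalent to
$$
[J,\Pi]=2(W\sigma-W^*\tilde\sigma),\qquad \Pi'=W^*\tilde\sigma\,\Pi-W\,\Pi\,\sigma. \tag{A.3}
$$

We first solve (A.3) by $\Pi=R(\Theta/2)\,\Pi_0\,R(-\Theta/2)$ with $\Pi_0=\begin{pmatrix}0&t\\0&1\end{pmatrix}$. In the rotated frame, by (A.1), the matrices $\sigma$ and $\tilde\sigma$ become
$$
\begin{pmatrix}\cos\Theta&-\sin\Theta\\-\sin\Theta&-\cos\Theta\end{pmatrix},\qquad
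\begin{pmatrix}\cos\Theta^*&\sin\Theta^*\\ \sin\Theta^*&-\cos\Theta^*\end{pmatrix},
$$
and $[J,\Pi_0]=\begin{pmatrix}-t&-1\\-1&t\end{pmatrix}$. The first equation of (A.3) reads
$$
2W\cos\Theta-2W^*\cos\Theta^*=-t,\qquad \Theta'+\Theta^{*\prime}=-1.
$$
These hold by the definition of $t$ and by (A.1).

The second equation of (A.3) reads
$$
\begin{pmatrix}-\frac12t\Theta'&t'-\frac12\Theta'\\[2pt]-\frac12\Theta'&\frac12t\Theta'\end{pmatrix}
=W^*\begin{pmatrix}0&t\cos\Theta^*+\sin\Theta^*\\0&t\sin\Theta^*-\cos\Theta^*\end{pmatrix}
+W\begin{pmatrix}t\sin\Theta&t\cos\Theta\\ \sin\Theta&\cos\Theta\end{pmatrix}.
$$
The upper right entry is (A.2). The other three entries follow from the relations just stated.

It remains to identify this $\Pi$ with $NPN^{-1}$. It has trace $1$ and annihilates $(w^{1/2},w^{-1/2})^t$. The upper right entry of the first equation of (A.3), in the original frame, gives $\Pi_{11}-\Pi_{22}=2W^*\sin x$. These three properties determine $\Pi$, and $NPN^{-1}$ has all of them. ∎

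## Appendix B. Proof of the nonlinear identities

Reflection gives $\Theta(x)=\pi-\Theta^*(2\pi-x)$, and it preserves (A.1) and (A.2). So we may assume $0<x<\pi$.

Write $\mathrm{sn},\mathrm{cn},\mathrm{dn}$ for the values at $\alpha K$. By (C.1),
$$
w=k\,\mathrm{cn}^2/k',\qquad w^*=kk'\,\mathrm{sn}^2/\mathrm{dn}^2.
$$
The identity $\mathrm{dn}^2-k^2\mathrm{sn}^2\mathrm{cn}^2=\mathrm{cn}^2\mathrm{dn}^2+k'^2\mathrm{sn}^2$ gives $(1-ww^*)/(w+w^*)=\cot\frac x2$. This is (A.1).

The identity $k'^2+k^2\mathrm{cn}^4=\mathrm{dn}^4+k^2k'^2\mathrm{sn}^4$ gives
$$
\mu:=\frac{\sin\Theta^*}{\sin\Theta}=\frac{\mathrm{sn}^2\,\mathrm{dn}^2}{\mathrm{cn}^2}=\frac{1-\mathrm{cn}(2\alpha K)}{1+\mathrm{cn}(2\alpha K)}. \tag{B.1}
$$
Put $\Delta(s)=\sqrt{1+2s\cos x+s^2}$, and write $\Delta=\Delta(\mu)$. From (A.1),
$$
\cot\Theta=-\frac{\mu+\cos x}{\sin x},\qquad \varrho=\frac{\sqrt\mu\,\sin x}{\Delta},\qquad
\frac{\Theta'-\Theta^{*\prime}}2=\frac{\mu'\sin x+\frac12(\mu^2-1)}{\Delta^2}. \tag{B.2}
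$$
Since $t=-\mu'/\mu$, identity (A.2) becomes
$$
\Bigl(\frac{\mu'\sin x}{\sqrt\mu\,\Delta}\Bigr)'+\frac{\sqrt\mu\,\sin x}{\Delta^3}\Bigl(\mu'\sin x+\frac{\mu^2-1}2\Bigr)=0. \tag{B.3}
$$

The substitution $s=\tan^2(\vartheta/2)$ turns (B.1) into
$$
\int_0^{\mu}\frac{ds}{\sqrt s\,\Delta(s)}=2\alpha K. \tag{B.4}
$$
Let $\mathcal L=\partial_x^2+\cot x\,\partial_x-\frac14$. Legendre's equation says that $\mathcal LK=0$. The generating function $1/\Delta(s)=\sum_nP_n(\cos x)(-s)^n$ gives
$$
\mathcal L\,\frac{\sqrt s}{\Delta(s)}=-(s\partial_s)^2\,\frac{\sqrt s}{\Delta(s)}.
$$

Apply $\sin x\cdot\mathcal L$ to (B.4). The variation of the upper limit produces the two terms of (B.3) that contain $\mu'$. The integrand contributes
$$
-\sin x\;s\partial_s\frac{\sqrt s}{\Delta(s)}\Big|_{s=\mu}=\frac{\sqrt\mu\,(\mu^2-1)\sin x}{2\Delta^3},
$$
which is the remaining term. This proves (B.3). ∎

## Appendix C. Summary: properties of the elliptic functions

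The following facts are standard; see [17, Chapters XXI–XXII].

**Shifts and duplication.**
$$
\mathrm{cn}(K-u)=\frac{k'\,\mathrm{sn}\,u}{\mathrm{dn}\,u},\qquad
\mathrm{cn}(u+iK')=\frac{-i\,\mathrm{dn}\,u}{k\,\mathrm{sn}\,u},\qquad
\frac{1-\mathrm{cn}\,2u}{1+\mathrm{cn}\,2u}=\frac{\mathrm{sn}^2u\,\mathrm{dn}^2u}{\mathrm{cn}^2u}. \tag{C.1}
$$

**Behaviour at $k=1$.** The complementary nome $q=e^{-\pi K/K'}=\frac1{16}k'^2+\cdots$ is analytic in $k'^2$. Jacobi's imaginary transformation and the product formula for $\mathrm{cn}$ give
$$
\frac k{k'}\,\mathrm{cn}^2(\alpha K)=q^{\alpha-\frac12}\prod_{j\ge0}\left(\frac{(1-q^{2j+1+\alpha})(1-q^{2j+1-\alpha})}{(1+q^{2j+\alpha})(1+q^{2j+2-\alpha})}\right)^2. \tag{C.2}
$$
One turn of $k'^2$ around the origin acts by
$$
K\mapsto K\mp2iK',\qquad K'\mapsto K'. \tag{C.3}
$$

**Behaviour at $k=0$.** For real $(a,b)\notin\mathbb Z^2$ with $|b|\le1$,
$$
\mathrm{cn}^2(aK+biK')\sim c\,k^{-2|b|},\qquad c\ne0. \tag{C.4}
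$$

**The hyperbolic weight.** For $k=\tanh\frac r2$ one has $q\sim\frac14e^{-r}$ as $r\to\infty$, and
$$
k\,\mathrm{cd}^2(\alpha K)=\prod_{j\ge0}\left(\frac{(1-q^{2j+1-\alpha})(1-q^{2j+1+\alpha})}{(1+q^{2j+1-\alpha})(1+q^{2j+1+\alpha})}\right)^2. \tag{C.5}
$$
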